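\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{remark}{\sc Remark}

\begin{document}

\title{Elements of infinite order in profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wilson conjectured that a profinite group with fewer than $2^{\aleph_0}$ conjugacy classes of elements of infinite order is periodic, and he treated the finitely generated case. We prove the conjecture for groups whose two-generator subgroups are virtually soluble or linear, and for groups with a dense locally finite subgroup. We do not settle the general case, but we obtain several restrictions on a counterexample. One of them is that it involves only finitely many primes. This had been deduced from a 1982 theorem of Herfort, according to which a profinite group involves finitely many primes whenever each of its elements does. We show that the latter statement is false, even for two-generator groups.
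\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group. We write $\pi(G)$ for the set of primes dividing the orders of the finite continuous images of $G$, and $\pi(x)$ for $\pi(\langle x\rangle)$. Jaikin-Zapirain and Nikolov \cite{JN} proved that $G$ is finite if it has only countably many conjugacy classes. Wilson \cite{W1,W2} studied what happens when only some of the classes are counted. The main theorem of \cite{W2} says that a finitely generated profinite group with fewer than $2^{\aleph_0}$ conjugacy classes of elements of infinite order is finite. Wilson conjectured there that the natural extension holds without finite generation, that is, that every profinite group with this property is periodic.

Wilson compared the difficulty with that of the old question whether periodic profinite groups have finite exponent. A recent preprint of Peng and Yang \cite{PY} answers that question affirmatively. Their proof relies on the local finiteness of periodic profinite groups, which is not available in the setting of the conjecture.

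Our use of a category argument has a parallel in the work of Acciarri and Shumyatsky \cite{AS} on coprime commutators covered by countably many procyclic subgroups. They apply a category argument to a well-chosen closed subset, so that a countability hypothesis becomes uniform on the trace of a single coset. They then exploit that coset through coprime action and through the normalizers of procyclic subgroups. For conjugacy classes, we obtain the following result.

\begin{theorem}\label{main}
Let $G$ be a profinite group with fewer than $2^{\aleph_0}$ conjugacy classes of elements of infinite order. Then
\begin{enumerate}
\item[\textup{(i)}] every nonempty open subset of $G$ contains an open coset of finite exponent, and $\pi(G)$ is finite;
\item[\textup{(ii)}] either $G$ is periodic, or there are $x,g\in G$ and an integer $s>1$ such that $x$ has infinite order and $x^{x^g}=x^s$;
\item[\textup{(iii)}] every locally finite abstract subgroup of $G$ has finite exponent.
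\end{enumerate}
\end{theorem}

The relation in (ii) is, for $s=2$, the defining relation of Baumslag's group \cite{Bau}. It cannot hold in soluble or linear groups unless $x$ has finite order. This yields the conjecture in two classes of groups, neither of which requires finite generation.

\begin{corollary}\label{cor}
Let $G$ be as in Theorem \ref{main}. Then $G$ has finite exponent in each of the following cases.
\begin{enumerate}
\item[\textup{(a)}] Every two-generator abstract subgroup of $G$ has a finite normal series all of whose factors are soluble, periodic or linear.
\item[\textup{(b)}] The group $G$ has a dense locally finite abstract subgroup.
\end{enumerate}
\end{corollary}

We stress that this falls short of the full conjecture. By parts (i) and (ii), the conjecture would follow if the relation $x^{x^g}=x^s$ forced $x$ to have finite order in every profinite group with an open coset of finite exponent. This is a question about three-generator groups, and we cannot answer it. The theorem of Peng and Yang is used only for part (iii), for case (b), and to pass from ``periodic'' to ``finite exponent'' in case (a).

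The finiteness of $\pi(G)$ in part (i) is already stated as \cite[Lemma 4.2]{W2}, and the main theorem of \cite{W2} depends on it. There it is deduced from a theorem of Herfort \cite{H2}, quoted in both \cite{W1} and \cite{W2} in the following form: if $\pi(G)$ is infinite, then $\pi(x)$ is infinite for some $x\in G$. That statement is false.

\begin{theorem}\label{example}
There is a torsion-free two-generator prosoluble group $G$ such that $\pi(G)$ is infinite while $\pi(x)$ is finite for every $x\in G$.
\end{theorem}

Our proof of part (i) avoids the statement, and so it closes the resulting gap in \cite{W2}. Herfort's earlier theorem that $\pi(G)$ is finite for periodic $G$ \cite{H1} is not affected; see Remark \ref{periodic}.

\section{Preliminaries}

We use the standard theory of profinite groups, for which we refer to \cite{RZ}. Subgroups are closed unless they are called abstract, and $\langle S\rangle$ is the closed subgroup generated by $S$. We write $x^y=y^{-1}xy$. An \emph{open coset} is a coset of an open normal subgroup. A subset has \emph{finite exponent} if the orders of its elements are bounded. A \emph{$p$-element} is an element $x$ with $\pi(x)\subseteq\{p\}$, and the $p$-elements form a closed set. Conjugacy classes are closed, so nonconjugate elements have nonconjugate images in some finite quotient.

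\begin{lemma}\label{baire}
Let $U$ be a nonempty open subset of a profinite group. If all elements of $U$ have finite order, then $U$ contains an open coset of finite exponent.
\end{lemma}
\begin{proof}
Choose an open coset inside $U$. It is compact and is covered by the closed sets $\{g\mid g^n=1\}$, $n\geq1$. By the Baire category theorem one of these sets contains a smaller open coset.
\end{proof}

The next lemma takes the place of the category theorem when there are fewer than $2^{\aleph_0}$ classes. Its proof is the tree construction of \cite[Proposition 2.1]{W2}, carried out inside an arbitrary closed set.

\begin{lemma}\label{isolated}
Let $Z$ be a closed subset of a profinite group $G$, and let $I$ be the set of elements of infinite order in $Z$. Suppose that $I$ is nonempty and meets fewer than $2^{\aleph_0}$ conjugacy classes. Then there are $x\in I$ and an open normal subgroup $N$ such that $xN\cap I\subseteq x^G$.
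\end{lemma}
\begin{proof}
Suppose not. We define open normal subgroups $N_k$, and elements $x_\sigma\in I$ indexed by finite binary words. Let $N_0=G$ and choose any $x_\varnothing\in I$. Assume that $N_k$ and the $x_\sigma$ with $\sigma$ of length $k$ are given. Put $x_{\sigma0}=x_\sigma$ and choose $x_{\sigma1}\in x_\sigma N_k\cap I$ not conjugate to $x_\sigma$. Then choose $N_{k+1}\leq N_k$ so that, for all these $\sigma$, the images of $x_{\sigma0}$ and $x_{\sigma1}$ in $G/N_{k+1}$ are nonconjugate and have order greater than $k$.

For an infinite binary sequence $\omega$, let $\omega_k$ be its initial segment of length $k$. The sets $x_{\omega_k}N_k\cap Z$ are closed, nonempty and descending, so they have a common element $z_\omega$. By construction $z_\omega\in I$, and different sequences give nonconjugate elements. This contradicts the hypothesis.
\end{proof}

The following observation is well known (cf.\ \cite[Lemma 2.2]{W2}).

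\begin{lemma}\label{openclass}
Let $N$ be an open normal subgroup of a profinite group $G$. If $xN\subseteq x^G$, then $x$ has finite order.
\end{lemma}
\begin{proof}
Let $M\leq N$ be open and normal in $G$. The class of $xM$ in $G/M$ has at least $|N:M|$ elements, so the centralizer of $xM$ has order at most $|G:N|$. Hence the order of $xM$ is bounded independently of $M$.
\end{proof}

We now make a standard use of the Frattini argument.

\begin{lemma}\label{tower}
Let $aN$ be an open coset of a profinite group $G$, and let $\sigma$ be an infinite subset of $\pi(G)$. There is a normal subgroup $M\leq N$ of $G$ such that $N/M$ contains a prosoluble subgroup $Q$ with the following properties: $\pi(Q)$ is an infinite subset of $\sigma$, and $Q$ is normalized by an element of $aN/M$.
\end{lemma}
\begin{proof}
Put $N_1=N$. Given $N_i$, choose $q_i\in\sigma$ not dividing $|G:N_i|$, and then an open normal subgroup $N_{i+1}\leq N_i$ of $G$ such that $q_i$ divides $|N_i:N_{i+1}|$. The primes $q_i$ are distinct. Let $M=\bigcap_iN_i$.

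By a \emph{$k$-system} we mean a tuple $(b,Q_1,\dots,Q_k)$ in $G/N_{k+1}$ such that $b$ lies in the image of $aN$ and, for each $i$,
\begin{itemize}
\item $Q_i$ is a $q_i$-subgroup with nontrivial image in $G/N_{i+1}$;
\item $Q_i$ is normalized by $b$ and by $Q_1,\dots,Q_{i-1}$.
\end{itemize}
To construct one, put $H_{k+1}=G/N_{k+1}$ and proceed downwards. Suppose that $H_{i+1}$ maps onto $G/N_{i+1}$. Let $Q_i$ be a Sylow $q_i$-subgroup of $H_{i+1}$, and let $H_i=N_{H_{i+1}}(Q_i)$. The image of $Q_i$ in $G/N_{i+1}$ is nontrivial, and $Q_i$ is a Sylow subgroup of the kernel of $H_{i+1}\to G/N_i$. By the Frattini argument $H_i$ maps onto $G/N_i$. Finally choose $b\in H_1$ mapping to $aN$.

The $k$-systems form a nonempty finite set, and each of them projects to a $(k-1)$-system. An element of the inverse limit gives $b\in aN/M$ and nontrivial pro-$q_i$ subgroups $Q_i\leq N_i/M$. Let $Q=\langle Q_1,Q_2,\dots\rangle$. Its image in $G/N_{k+1}$ is the product of the images of $Q_1,\dots,Q_k$, which is a soluble $\{q_1,\dots,q_k\}$-group. Thus $Q$ is as required.
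\end{proof}

We write $h(H)$ for the Fitting height of a finite soluble group $H$. We need the following theorem of Turull \cite{Tur}, which sharpens an earlier bound of Thompson.

\begin{theorem}\label{turull}
Let a finite soluble group $A$ act on a finite soluble group $H$ of coprime order. If $|A|$ is a product of $l$ primes, not necessarily distinct, then $h(H)\leq h(C_H(A))+2l$.
\end{theorem}

\begin{proposition}\label{primes}
Let $G$ be a profinite group with an open coset of finite exponent. If $\pi(G)$ is infinite, then $\pi(y)$ is infinite for some $y\in G$.
\end{proposition}
\begin{proof}
Suppose that $g^m=1$ for all $g\in aN$. Apply Lemma \ref{tower} with $\sigma$ the set of primes in $\pi(G)$ that do not divide $m$, and let $b\in aN/M$ normalize $Q$. Use bars for images in an arbitrary finite quotient of $G/M$. The order of $\bar b$ divides $m$, so $\langle\bar b\rangle$ acts coprimely on $\bar Q$. If $c\in\bar Q$ commutes with $\bar b$, then $1=(\bar bc)^m=c^m$, and hence $c=1$. By Theorem \ref{turull}, $h(\bar Q)$ is bounded in terms of $m$.

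It follows that $Q$ has a finite normal series with pronilpotent factors. One of the factors involves infinitely many primes. Being the Cartesian product of its Sylow subgroups, it contains an element involving infinitely many primes. Any preimage $y\in G$ of this element will do.
\end{proof}

\begin{remark}\label{periodic}
The conclusion of Proposition \ref{primes} also holds if the Sylow $p$-subgroups of $G$ are periodic for infinitely many $p\in\pi(G)$. Indeed, apply Lemma \ref{tower} to these primes. If $\pi(y)$ were finite for all $y\in G$, then $Q$ would be periodic. Lemma \ref{baire} and Proposition \ref{primes}, applied to $Q$, would then give a contradiction.
\end{remark}

In the next lemma all groups are abstract, and a linear group is a subgroup of $\mathrm{GL}_n(K)$ for some $n$ and some field $K$.

\begin{lemma}\label{relation}
Let $H$ be a group with a finite normal series all of whose factors are soluble, periodic or linear. If $x,g\in H$ and $x^{x^g}=x^s$ for an integer $s>1$, then $x$ has finite order.
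\end{lemma}
\begin{proof}
After refining the series we may assume that the soluble factors are abelian. Suppose that $x$ has infinite order. There are consecutive terms $K\geq L$ such that $x$ has finite order $e$ modulo $K$ and infinite order modulo $L$. We pass to $H/L$. Put $u=x^e$, $v=u^g$, $w=v^g$ and $t=s^e$. Then $u,v,w$ are elements of $K$ of infinite order, and
$$u^v=u^t,\qquad v^w=v^t.$$
So $K$ is neither abelian nor periodic, and therefore it is linear.

The map $\mu\mapsto\mu^t$ permutes the eigenvalues of $u$, and also those of $v$. These eigenvalues are thus roots of unity, and $u^k$ and $v^k$ are unipotent for some $k\geq1$. Since $u$ has infinite order, the field has characteristic zero. The nonzero matrix $X=\log(u^k)$ satisfies $v^{-k}Xv^k=t^kX$. This is impossible, because conjugation by a unipotent matrix has no eigenvalue other than $1$.
\end{proof}

The last lemma of this section uses the following result \cite[Theorem 1.1]{PY}.

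\begin{theorem}\label{PY}
Every periodic profinite group has finite exponent.
\end{theorem}

\begin{lemma}\label{avoid}
Let $H$ be a profinite group with a dense locally finite abstract subgroup $L$. Suppose that the set of elements of infinite order in $H$ is a union of countably many closed sets $X_1,X_2,\dots$. Then $H$ has finite exponent.
\end{lemma}
\begin{proof}
Suppose not. Then every open subgroup $N$ of $H$ has infinite exponent, and so does the dense subgroup $L\cap N$ of $N$.

We construct finite subgroups $K_n\leq L$ and open normal subgroups $N_n$ of $H$, starting from $K_0=1$ and $N_0=H$. Choose $u_n\in L\cap N_{n-1}$ of order greater than $n$ and put $K_n=\langle K_{n-1},u_n\rangle$. This group is finite, so it is disjoint from the closed set $X_n$. Hence we can choose $N_n\leq N_{n-1}$ with $K_nN_n\cap X_n=\varnothing$.

Let $K=\langle u_1,u_2,\dots\rangle$. Since $u_j\in N_n$ for $j>n$, we have $K\leq K_nN_n$ for every $n$. Thus $K$ misses all the sets $X_n$ and is periodic. As $K$ has infinite exponent, this contradicts Theorem \ref{PY}.
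\end{proof}

\section{Main result}

In this section $G$ denotes a profinite group with fewer than $2^{\aleph_0}$ conjugacy classes of elements of infinite order. Every quotient of $G$ has the same property, since the preimages of an element of infinite order have infinite order.

The first lemma is the global counterpart of \cite[Corollary 2.3]{W2}.

\begin{lemma}\label{dense}
Every nonempty open subset of $G$ contains an open coset of finite exponent.
\end{lemma}
\begin{proof}
It is enough to consider an open coset $Z$. By Lemma \ref{baire} we may assume that $Z$ contains an element of infinite order. Lemma \ref{isolated} gives $x\in Z$ of infinite order and an open normal subgroup $N$ such that every element of infinite order in $xN\cap Z$ is conjugate to $x$. Making $N$ smaller, we may assume that $xN\subseteq Z$. The set $xN\setminus x^G$ is open and consists of elements of finite order. It is nonempty by Lemma \ref{openclass}, so Lemma \ref{baire} applies to it.
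\end{proof}

\begin{lemma}\label{finitepi}
The set $\pi(G)$ is finite.
\end{lemma}
\begin{proof}
Otherwise Lemma \ref{dense} and Proposition \ref{primes} provide $y\in G$ with $\pi(y)$ infinite. For each infinite subset $\tau$ of $\pi(y)$, let $y_\tau$ generate the Hall $\tau$-subgroup of $\langle y\rangle$. Then $\pi(y_\tau)=\tau$. So the $2^{\aleph_0}$ elements $y_\tau$ have infinite order and are pairwise nonconjugate, a contradiction.
\end{proof}

\begin{proposition}\label{pair}
If $G$ is not periodic, then there are $x,g\in G$ and an integer $s>1$ such that $x$ has infinite order and $x^{x^g}=x^s$.
\end{proposition}
\begin{proof}
By Lemma \ref{finitepi} there is a prime $p$ for which $G$ has a $p$-element of infinite order. Apply Lemma \ref{isolated} to the closed set of all $p$-elements. We obtain an element $x$ with $\langle x\rangle\cong\mathbb Z_p$ and an open normal subgroup $N$ such that
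\begin{equation}\label{star}
\text{every $p$-element of infinite order in $xN$ is conjugate to $x$.}
\end{equation}

Choose $a\geq2$ with $x^{p^a}\in N$ and put $r=1+p^a$. By \eqref{star} there is $y\in G$ with $x^y=x^r$. The element $y$ normalizes $\langle x\rangle$, and the image of $\langle y\rangle$ in $\mathrm{Aut}\langle x\rangle=\mathbb Z_p^\times$ is the pro-$p$ group generated by $r$. Hence the $p'$-part of $y$ centralizes $x$, and we may replace $y$ by its $p$-part. Now $\langle x\rangle\langle y\rangle$ is a pro-$p$ group.

Choose $k$ with $y^{p^k}\in N$, and put $z=xy^{p^k}$ and $s=r^{p^k}$. Then $z$ is a $p$-element in $xN$ and $x^z=x^s$. Since $s$ has infinite order in $\mathbb Z_p^\times$, the element $z$ has infinite order. A second application of \eqref{star} gives $z=x^g$ for some $g\in G$.
\end{proof}

\begin{lemma}\label{countable}
If $G$ is countably based, then it has only countably many conjugacy classes of elements of infinite order.
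\end{lemma}
\begin{proof}
Let $J$ be the set of elements of infinite order. Let $U$ be the union of the open cosets $C$ such that $C\cap J$ meets only countably many classes. There are only countably many open cosets, so $U\cap J$ meets only countably many classes.

Suppose that $J\not\subseteq U$. Lemma \ref{isolated}, applied to $Z=G\setminus U$, gives $x\in J\setminus U$ and an open normal subgroup $N$ with $xN\cap J\subseteq x^G\cup(U\cap J)$. Then $xN\subseteq U$ by the definition of $U$, which is absurd.
\end{proof}

\begin{proposition}\label{locfin}
Every locally finite abstract subgroup $L$ of $G$ has finite exponent.
\end{proposition}
\begin{proof}
Suppose not. For each $k$ choose an open normal subgroup $N_k$ such that $LN_k/N_k$ has an element of order greater than $k$. Passing to $G/\bigcap_kN_k$, we may assume that $G$ is countably based. By Lemma \ref{countable}, the elements of infinite order in $G$ form a countable union of conjugacy classes, and these are closed. Intersecting them with the closure $H$ of $L$, we see that $H$ satisfies the hypotheses of Lemma \ref{avoid}. So $H$ has finite exponent, a contradiction.
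\end{proof}

We can now collect the results.

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Lemmas \ref{dense} and \ref{finitepi}. Part (ii) is Proposition \ref{pair}, and part (iii) is Proposition \ref{locfin}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In case (a), Lemma \ref{relation} excludes the second alternative of Theorem \ref{main}(ii). Hence $G$ is periodic, and it has finite exponent by Theorem \ref{PY}. In case (b), the dense subgroup has finite exponent by Theorem \ref{main}(iii), and therefore so does $G$.
\end{proof}

\section{The example}

If $\pi(x)$ is finite for every element $x$ of a profinite group, then the category theorem still provides an open coset of $\pi$-elements for some finite set $\pi$. These elements may have infinite order, however, and then Theorem \ref{turull} gives no bound. We build a group in which every nontrivial $p$-element acts without fixed points on all but finitely many of the other Sylow subgroups. The finite set of exceptions depends on the element.

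\begin{proof}[Proof of Theorem \ref{example}]
We construct distinct primes $p_k$ and profinite groups
$$G_0=1,\qquad G_k=V_k\rtimes G_{k-1},\qquad V_k=\mathbb Z_{p_k}^{\,d_k},$$
where $G_{k-1}$ acts on $V_k$ through a finite group $\Gamma_k\leq\mathrm{GL}(V_k)$. The groups $V_k$ are written additively, and $G_{k-1}$ is regarded as a subgroup of $G_k$. We begin with $p_1=3$ and $d_1=1$.

{\it Step 1: the construction.} Let $k\geq2$ and assume that $G_{k-1}$ has been defined. Choose $e\geq0$ so that $A_n=p_n^{e}V_n$ acts trivially on $V_j$ whenever $n<j<k$. For $n<k$, the subgroup $A_n$ is normalized by $G_{n-1}$ and centralized by $V_n,\dots,V_{k-1}$. Therefore
$$A=A_1\times\dots\times A_{k-1}$$
is an abelian open normal subgroup of $G_{k-1}$. Moreover, every element of $G_{k-1}$ acts on $A_n$ as some element of $\Gamma_n$.

By Dirichlet's theorem we can choose a prime $p_k$ congruent to $1$ modulo $\prod_{n<k}p_n^{d_nk}$. For $n<k$, let $\zeta_n\in\mathbb Z_{p_k}^\times$ be a root of unity of order $p_n^{d_nk}$, and define a homomorphism $\lambda_{n,k}\colon V_n\to\mathbb Z_{p_n}$ by
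$$\lambda_{n,k}(a_1,\dots,a_{d_n})=\sum_{i=1}^{d_n}a_i\,p_n^{(i-1)k}.$$
Let $\chi\colon A\to\mathbb Z_{p_k}^\times$ be the character given by
$$\chi(p_n^ev)=\zeta_n^{\lambda_{n,k}(v)}\qquad(n<k,\ v\in V_n).$$
We take $V_k$ to be the $\mathbb Z_{p_k}$-representation of $G_{k-1}$ induced from $\chi$. It is free of rank $d_k=|G_{k-1}:A|$. The action factors through a finite group because $\ker\chi$ is open.

Let $G=\varprojlim G_k$. This is a prosoluble group with $\pi(G)=\{p_1,p_2,\dots\}$. The natural copy of $V_n$ in $G$ is a Sylow $p_n$-subgroup, so $G$ is torsion-free.

{\it Step 2: if $0\neq v\in V_n$, then $C_{V_k}(v)=0$ for all large $k$.} Let $\nu$ denote the $p_n$-adic valuation. For $0\neq u\in V_n$, let $c(u)=\nu(a_i)$, where $a_i$ is the first nonzero coordinate of $u$. If $k>\max\{n,c(u)\}$, then
$$\nu(\lambda_{n,k}(u))=(i-1)k+c(u)<d_nk.$$
Thus $\chi(p_n^eu)\neq1$, where $\chi$ and $e$ are those of the $k$th stage.

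The group $\Gamma_n$ is finite and does not depend on $k$. So for all large $k$ we have $\chi(p_n^ev^\gamma)\neq1$ for every $\gamma\in\Gamma_n$. As an $A$-module, $V_k$ is a direct sum of conjugates of $\chi$. Hence $p_n^ev$ acts diagonally on $V_k$, and each eigenvalue has the form $\chi(p_n^ev^\gamma)$. Since $V_k$ is torsion-free, $p_n^ev$ fixes no nonzero vector, and neither does $v$.

{\it Step 3: $\pi(x)$ is finite for every $x\in G$.} Let $x\neq1$, and write $x_k$ for the $p_k$-part of $x$. Choose $n$ with $x_n\neq1$. Replacing $x$ by a conjugate, we may assume that $x_n=v\in V_n$. For $k>n$, the image of $x_k$ in $G_k$ lies in the normal Sylow subgroup $V_k$ and commutes with $v$. By Step 2 this image is trivial when $k$ is large. The kernel of $G\to G_k$ is a pro-$p_k'$ group, so $x_k=1$ for all large $k$.

{\it Step 4: $G$ is generated by two elements.} We use a theorem of Gasch\"utz \cite{Gas}: if $F$ is free of rank $2$ and $H=F/R$ is a finite group of order prime to $p$, then $R/R'R^p\cong\mathbb F_p\oplus\mathbb F_pH$ as an $H$-module. By the Schur--Zassenhaus theorem $F/R'R^p$ splits over $R/R'R^p$. Hence $W\rtimes H$ is generated by two elements for every cyclic $\mathbb F_pH$-module $W$.

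Suppose that $G_{k-1}$ is generated by two elements. The module $V_k/p_kV_k$ is induced from a one-dimensional module, so it is cyclic. It follows that every finite quotient of $G_k/p_kV_k$ is generated by two elements. Since $p_kV_k=\Phi(V_k)$ lies in the Frattini subgroup of $G_k$, the group $G_k$ is generated by two elements as well. By induction this holds for all $k$, and hence for $G$.
\end{proof}

Every procyclic subgroup of this group is a direct product of finitely many of the groups $\mathbb Z_{p_k}$. So a profinite group can involve infinitely many primes and yet have only countably many isomorphism types of procyclic subgroups. By Remark \ref{periodic}, the use of nonperiodic Sylow subgroups in the construction cannot be avoided.

\end{document}
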